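\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\HH}{{\mathcal H}(G,I_0)}
\newcommand{\ub}{\overline{u}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}{\bf A minimum formula for Hecke lattices in principal series representations of ${\rm GL}_{d+1}(F)$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a tamely ramified principal series representation of $G={\rm GL}_{d+1}(F)$ over a $p$-adic field, and let $I_0$ be a pro-$p$-Iwahori subgroup. Grosse-Kl\"onne proved that if $V$ is locally unitary, then the standard basis of $V^{I_0}$ can be rescaled so as to span a Hecke stable lattice. We give a short proof. The exponent of each scaling factor is the minimum of an explicit piecewise linear function on $\Z^{d+1}$, and no induction on $d$ is needed.
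\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field whose residue field has characteristic $p$ and $q$ elements, and let $G={\rm GL}_{d+1}(F)$ with $d\ge1$. Our coefficients lie in a finite extension $K$ of ${\mathbb Q}_p$, with ring of integers $\oo$. We write $\HH$ for the Hecke algebra over $\oo$ of a pro-$p$-Iwahori subgroup $I_0$.

Let $V={\rm Ind}_P^G\Theta$ be smoothly induced from a tamely ramified character $\Theta$ of the diagonal torus. One calls $V$ {\it locally unitary} if $V^{I_0}$ contains an $\HH$-stable $\oo$-lattice. This is necessary for the existence of a $G$-invariant norm on $V$, and for $d=1$ it is sufficient \cite{vigtree}. Local unitarity is governed by inequalities on $\Theta$, for which see Emerton \cite{eme} and Dat \cite{dat}. For standard modules of affine Hecke algebras, Vign\'eras \cite{viggen} obtained an integrality criterion from the integral Bernstein basis.

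Grosse-Kl\"onne \cite[Theorem 4.2]{gk} showed that these inequalities produce a stable lattice of a very special form. The space $V^{I_0}$ has a standard basis $\{f_w\}$ indexed by the symmetric group $W$ of $\{0,\ldots,d\}$, and his lattice is
$$L_\nabla=\bigoplus_{w\in W}\oo\,\pi^{\nabla(w)}f_w$$
for a function $\nabla:W\to\Z$ and an element $\pi\in\oo$ with $\pi^r=q$. The difficulty is to find $\nabla$. In \cite{gk} the inequalities are first converted into the statement that a certain sequence of $d+1$ integers is a `balanced weight'. An iterative procedure (loc.\ cit.\ Lemma 2.2) replaces this weight by a shorter one, and $\nabla$ is then built by induction on $d$, along the cosets of a parabolic subgroup of $W$ (loc.\ cit.\ Theorem 2.3).

In this note we write $\nabla$ down directly. Let $a_0,\ldots,a_d$ be the orders of the components of $\Theta$ at a prime element of $F$. Let $\inv_{ij}(w)$ be $1$ if $w^{-1}(i)>w^{-1}(j)$ and $0$ otherwise, and put $z_+=\max(z,0)$. We take
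$$\nabla(w)=\min_{x\in\Z^{d+1}}\Big(\sum_{j}a_jx_j+r\sum_{i<j}\big(x_i-x_j-\inv_{ij}(w)\big)_+\Big).$$
The inequalities on $\Theta$ say precisely that for $w=1$ the function being minimized is non-negative, so all the minima exist. A simple reflection changes only one of the numbers $\inv_{ij}(w)$, and a cyclic rotation of $w$ amounts to a translation of $x$. These two observations give the two properties of $\nabla$ needed for the stability of $L_\nabla$, and they replace the whole inductive construction.

The statement of the theorem, and its reduction to these two properties, are due to \cite{gk}. We reprove the reduction in abridged form. Apart from standard coset decompositions, the only result we quote is the usual set of generators of $\HH$. The formula for $\nabla$ combines two classical ideas. The second sum is the length formula of Iwahori and Matsumoto \cite{im}, with positive parts in place of absolute values. Solving difference inequalities by a minimum is the familiar method of shortest path potentials, or of McShane's extension of Lipschitz functions \cite{mcs}. (Difference inequalities also appear in Pyvovarov's recent work on invariant norms \cite{pyv}.) We note as well that, after a shift, the inequalities defining a balanced weight are those of the Landau--Moon theorem on tournament scores \cite{moon}; that theorem is not used.

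Section \ref{comb} constructs $\nabla$, section \ref{stab} proves that $L_\nabla$ is stable, and section \ref{main} deduces the theorem of \cite{gk}. Section \ref{conv}, which is not needed for that theorem, shows that its hypothesis holds for every locally unitary $V$.

\section{Minima on symmetric groups}
\label{comb}

Fix integers $d,r\ge1$ and $a=(a_0,\ldots,a_d)\in\Z^{d+1}$. Let $e_0,\ldots,e_d$ be the standard basis of $\Z^{d+1}$, and put $e_J=\sum_{j\in J}e_j$ for $J\subset\{0,\ldots,d\}$.

Let $W$ be the symmetric group of $\{0,\ldots,d\}$. Let $S_0=\{s_1,\ldots,s_d\}$ with $s_i=(i-1,i)$, and let $\ub=s_d\cdots s_1$. We picture $w\in W$ as the word $w(0)\,w(1)\cdots w(d)$. Passing from $w$ to $ws_i$ swaps the neighbouring letters $w(i-1)$ and $w(i)$. Passing from $w$ to $w\ub$ moves the last letter to the front. For $i<j$ put $\inv_{ij}(w)=1$ if $j$ precedes $i$ in the word of $w$, and $\inv_{ij}(w)=0$ otherwise. The length of $w$ is $\ell(w)=\sum_{i<j}\inv_{ij}(w)$. Thus $\ell(ws_i)>\ell(w)$ means $w(i-1)<w(i)$.

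\medskip
{\bf Definition:} A function $\nabla:W\to\Z$ is {\it adapted to $a$} if for all $w\in W$
\begin{gather}
\nabla(w)-\nabla(w\ub)=a_{w(d)},\label{rot}\\
\nabla(w)-r\le\nabla(ws)\le\nabla(w)\quad\mbox{ for all }s\in S_0\mbox{ with }\ell(ws)>\ell(w).\label{swap}
\end{gather}

For $w\in W$ and $x\in\Z^{d+1}$ put
$$E_w(x)=\sum_ja_jx_j+r\sum_{i<j}\big(x_i-x_j-\inv_{ij}(w)\big)_+ .$$
For the identity element we write simply
$$E(x)=\sum_ja_jx_j+r\sum_{i<j}(x_i-x_j)_+ .$$

\begin{satz}\label{minimum}
Suppose that $E\ge0$ on $\Z^{d+1}$. Then the minimum
\begin{gather}\nabla(w)=\min_{x\in\Z^{d+1}}E_w(x)\label{formula}\end{gather}
exists for each $w\in W$, and $\nabla$ is adapted to $a$.
\end{satz}

{\sc Proof:} We have $z_+-1\le(z-1)_+\le z_+$. Hence $E_w\ge E-r\ell(w)\ge-r\ell(w)$, and the integer valued function $E_w$ has a minimum.

If $\ell(ws)>\ell(w)$, then passing from $w$ to $ws$ raises one $\inv_{ij}$ from $0$ to $1$ and keeps the others. Hence $E_w-r\le E_{ws}\le E_w$. Taking minima gives (\ref{swap}).

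Let $k=w(d)$. Moving $k$ from the end of the word to the front raises $\inv_{ik}$ by $1$ for $i<k$, lowers $\inv_{kj}$ by $1$ for $j>k$, and keeps the others. Replacing $x$ by $x+e_k$ has the same effect on all the numbers $x_i-x_j-\inv_{ij}$. Hence
$$E_w(x+e_k)=E_{w\ub}(x)+a_k.$$
Taking minima gives (\ref{rot}).\hfill$\Box$\\

The construction of $\nabla$ is now complete. The next lemma serves to express its hypothesis in the language of \cite{gk}. For $J\subset\{0,\ldots,d\}$, with complement $J^c$, put $\Delta(J)=\sum_{i\in J}i-\binom{|J|}{2}$. Following \cite{gk}, integers $n_0,\ldots,n_d$ form a {\it balanced weight of length $d+1$ and amplitude $r$} if their sum is $0$ and
$$-r\Delta(J^c)\le\sum_{i\in J}n_i\le r\Delta(J)\quad\mbox{ for all }J.$$

\begin{lem}\label{balanced}
Put $n_i=-a_{d-i}$. The following are equivalent:

(i) $E\ge0$ on $\Z^{d+1}$.

(ii) $\sum_ja_j=0$, and $E(e_J)\ge0$ for all $J\subset\{0,\ldots,d\}$.

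(iii) $(n_i)_{0\le i\le d}$ is a balanced weight of length $d+1$ and amplitude $r$.
\end{lem}

{\sc Proof:} As $E(\pm(1,\ldots,1))=\pm\sum_ja_j$, (i) implies (ii). Given (ii), adding a constant vector to $x$ does not change $E(x)$, so we may assume that all $x_j\ge0$. Then $E(x)=\sum_{m\ge1}E(e_{\{j\,|\,x_j\ge m\}})\ge0$, which is (i).

The number $\Delta(J)$ counts the pairs $j<i$ with $i\in J$ and $j\notin J$. Therefore $E(e_{\{d-i\,|\,i\in J\}})=r\Delta(J)-\sum_{i\in J}n_i$. Moreover, if $\sum_in_i=0$, then the lower bound in (iii) for $J$ is the upper bound for $J^c$. So (ii) and (iii) are equivalent.\hfill$\Box$\\

Theorem \ref{minimum} and Lemma \ref{balanced} together give \cite[Theorem 2.3]{gk}. Indeed, the function $\mu$ used there is $\mu(w)=d-w(d)$, so that $a_{w(d)}=-n_{\mu(w)}$.

\section{Hecke lattices I: stability}
\label{stab}

Let ${\mathcal O}_F$ be the ring of integers of $F$ and $p_F$ a prime element. We use the matrix realization of \cite{gk}, with rows and columns numbered $0,\ldots,d$. Thus $T$, $P$ and $N$ are the groups of diagonal, upper triangular and unipotent upper triangular matrices. The groups $I$ and $I_0$ consist of the elements of ${\rm GL}_{d+1}({\mathcal O}_F)$ whose reduction modulo $p_F$ is upper triangular, respectively unipotent upper triangular. We embed $W$ in $G$ by $we_j=e_{w(j)}$. Let $\varpi_j\in T$ have entry $p_F$ in position $j$ and $1$ in the other diagonal positions. The element $u=\varpi_d\ub$ normalizes $I_0$.

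Let $\Theta:T\to K^\times$ be a character trivial on $T\cap I_0$, inflated to $P$. It is of finite order on $T\cap I$, so $\Theta(T\cap I)\subset\oo^\times$. Fix $\pi\in\oo$ and $r\ge1$ with
$$q\in\pi^r\oo^\times\quad\mbox{ and }\quad\Theta(T)\subset\pi^{\Z}\oo^\times .$$
This covers the choice made in \cite{gk}, and it also allows any prime element of $\oo$. Let $\ord$ be the valuation of $K$ with $\ord(\pi)=1$, and put
$$a_j=\ord\Theta(\varpi_j)\in\Z\quad\quad\mbox{ for }0\le j\le d.$$

The representation $V={\rm Ind}_P^G\Theta$ consists of the locally constant $f:G\to K$ with $f(bg)=\Theta(b)f(g)$ for $b\in P$ and $g\in G$. The group $G$ acts by right translation. Since $G=\coprod_{w\in W}PwI_0$ and $\Theta$ is trivial on each $P\cap wI_0w^{-1}$, restriction to $W$ identifies $V^{I_0}$ with the space of all functions $W\to K$. Let $f_w\in V^{I_0}$ correspond to the characteristic function of $w$. For $\nabla:W\to\Z$ put
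$$L_\nabla=\bigoplus_{w\in W}\oo\,\pi^{\nabla(w)}f_w=\{f\in V^{I_0}\,|\,\ord f(w)\ge\nabla(w)\mbox{ for all }w\in W\}.$$

If $I_0gI_0=\coprod_jI_0g_j$, the corresponding element $T_g\in\HH$ acts on $V^{I_0}$ by $(T_gf)(h)=\sum_jf(hg_j^{-1})$. As in \cite{gk}, we use the following standard consequence of the braid relations \cite[Theorem 1]{vigann}: {\it the $\oo$-algebra $\HH$ is generated by $T_u$, $T_{u^{-1}}$, the $T_t$ with $t\in T\cap I$, and the $T_s$ with $s\in S_0$.}

\begin{lem}\label{action}
Let $f\in V^{I_0}$ and $w\in W$.

(a) We have $(T_tf)(w)\in\oo^\times f(w)$ for $t\in T\cap I$, and
$$(T_{u^{-1}}f)(w)=\Theta(\varpi_{w(d)})f(w\ub),\quad\quad (T_uf)(w\ub)=\Theta(\varpi_{w(d)})^{-1}f(w).$$

(b) For $s\in S_0$ with $\ell(ws)>\ell(w)$ we have
$$(T_sf)(w)=qf(ws),\quad\quad (T_sf)(ws)\in f(w)+\oo f(ws).$$
\end{lem}

{\sc Proof:} (a) If $g$ normalizes $I_0$, then $(T_gf)(h)=f(hg^{-1})$. Now use $wt^{-1}=(wt^{-1}w^{-1})w$ and $wu=\varpi_{w(d)}w\ub$.

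(b) Let $s=s_i$, and embed ${\rm GL}_2(F)$ in $G$ along the coordinates $i-1,i$. Put $\nu(c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, and let $R\subset{\mathcal O}_F$ be a set of representatives for the residue field with $0\in R$. From $I_0sI_0=\coprod_{c\in R}I_0s\nu(-c)$ we get
$$(T_sf)(h)=\sum_{c\in R}f(h\nu(c)s).$$
As $w(i-1)<w(i)$, conjugation by $w$ carries the upper triangular matrices of ${\rm GL}_2(F)$ into $P$, and it carries $\nu(c)$ into $N$. So for $h=w$ each of the $q$ terms equals $f(ws)$. For $h=ws$ the term with $c=0$ is $f(w)$. Any other $c\in R$ is a unit, and
$$s\nu(c)s=b\,s\,\nu(c^{-1})\quad\quad\mbox{ with }b=\begin{pmatrix}-c^{-1}&1\\0&c\end{pmatrix}.$$
Here $\nu(c^{-1})\in I_0$, and $wbw^{-1}\in P$ has units on its diagonal. Hence the term for $c$ is $\Theta(wbw^{-1})f(ws)\in\oo f(ws)$.\hfill$\Box$\\

\begin{pro}\label{stable}
If $\nabla$ is adapted to $a$, then $L_\nabla$ is $\HH$-stable.
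\end{pro}

{\sc Proof:} By Lemma \ref{action}(a) and (\ref{rot}), the operators $T_t$, $T_u$ and $T_{u^{-1}}$ preserve $L_\nabla$. Let $s\in S_0$ and $f\in L_\nabla$. The group $W$ is the union of the pairs $\{w,ws\}$ with $\ell(ws)>\ell(w)$. For such a pair, Lemma \ref{action}(b) and (\ref{swap}) give
\begin{align*}
\ord(T_sf)(w)&\ge r+\nabla(ws)\ge\nabla(w),\\
\ord(T_sf)(ws)&\ge\min(\nabla(w),\nabla(ws))=\nabla(ws).
\end{align*}
Thus $T_sf\in L_\nabla$.\hfill$\Box$\\

\section{Hecke lattices II: existence}
\label{main}

Write $v$ for the valuation of $F$ with $v(p_F)=1$, and $|\cdot|$ for a $p$-adic absolute value on $K$. For $t=\diag(\alpha_0,\ldots,\alpha_d)\in T$ the modulus character of $P$ is
$$\delta(t)=\prod_{i<j}q^{-(v(\alpha_i)-v(\alpha_j))}.$$
Put $N_0=N\cap I$ and
$$T_+=\{t\in T\,|\,t^{-1}N_0t\subset N_0\}=\{t\in T\,|\,v(\alpha_0)\le\cdots\le v(\alpha_d)\}.$$
The group $W$ acts on characters of $T$ by $(w\chi)(t)=\chi(w^{-1}tw)$. The hypothesis of \cite[Theorem 4.2]{gk} is
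\begin{gather}
\big|\big((w\Theta)(w\delta^{-\frac12})\delta^{\frac12}\big)(t)\big|\le1\quad\quad\mbox{ for all }w\in W\mbox{ and }t\in T_+ ,\label{hyp}
\end{gather}
together with the unitarity of $\Theta$ on the center of $G$. The latter follows from (\ref{hyp}), since the center is a group contained in $T_+$.

\begin{lem}\label{exponent}
Condition (\ref{hyp}) holds if and only if $E\ge0$ on $\Z^{d+1}$.
\end{lem}

{\sc Proof:} Given $w\in W$ and $t\in T_+$, let $x\in\Z^{d+1}$ list the valuations of the diagonal entries of $w^{-1}tw$. Every $x\in\Z^{d+1}$ arises in this way. The valuations of the entries of $t$ are the $x_j$ in increasing order, so
\begin{gather*}
\ord(w\Theta)(t)=\sum_ja_jx_j,\quad\quad \ord(w\delta)(t)=-r\sum_{i<j}(x_i-x_j),\\
\ord\delta(t)=r\sum_{i<j}\max(x_i-x_j,\,x_j-x_i).
\end{gather*}
Since $\frac12(z+\max(z,-z))=z_+$, the character value in (\ref{hyp}) has order exactly $E(x)$.\hfill$\Box$\\

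Put $n_i=-\ord\Theta(\varpi_{d-i})$. These are the integers $n_i$ of \cite[section 4]{gk}, where $\varpi_{d-i}$ is denoted by $t_{\ub^{i+1}}$. The following is \cite[Theorem 4.2]{gk}, with a closed formula for $\nabla$.

\begin{satz}\label{mainthm}
Suppose that $\Theta$ satisfies (\ref{hyp}). Then $(n_i)_{0\le i\le d}$ is a balanced weight of length $d+1$ and amplitude $r$, formula (\ref{formula}) defines a function $\nabla:W\to\Z$ adapted to $a$, and the lattice $L_\nabla\subset V^{I_0}$ is $\HH$-stable.
\end{satz}

{\sc Proof:} Lemma \ref{exponent} gives $E\ge0$. The three assertions now follow from Lemma \ref{balanced}, Theorem \ref{minimum} and Proposition \ref{stable}, respectively.\hfill$\Box$\\

{\bf Remarks:} (1) The description of the modular reduction of $L_\nabla$ in \cite[Corollary 5.1]{gk} requires of $\nabla$ only (\ref{rot}) and (\ref{swap}). It therefore applies to the function (\ref{formula}).

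(2) The minimum in (\ref{formula}) is attained on the finite set $\{0,\ldots,d\}^{d+1}$. Indeed, $E_w$ is invariant under adding constant vectors, so it has a minimizer $x$ with all $x_j\ge0$. Choose one with $\sum_jx_j$ least. Suppose that an integer $m$ with $0\le m<\max_jx_j$ does not occur among the $x_j$, and put $J=\{j\,|\,x_j>m\}$. Then $x_i-x_j\ge2$ for $i\in J$ and $j\notin J$, whence
$$E_w(x)=E_w(x-e_J)+E(e_J)\ge E_w(x-e_J).$$
This contradicts the choice of $x$. So every integer from $0$ to $\max_jx_j$ occurs, and $\max_jx_j\le d$.

\section{Locally unitary representations}
\label{conv}

The necessity of (\ref{hyp}) is known, see \cite{dat} and \cite[section 4]{gk}. We include a direct argument, so that the passage from local unitarity to $L_\nabla$ also needs no outside input.

\begin{pro}\label{necessary}
If $V^{I_0}$ contains an $\HH$-stable $\oo$-lattice $L$, then $E\ge0$ on $\Z^{d+1}$.
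\end{pro}

{\sc Proof:} Put $\lambda(w)=\min_{f\in L}\ord f(w)\in{\mathbb Q}$. The formulae of Lemma \ref{action}(a) show that $\lambda$ satisfies (\ref{rot}). The two formulae of Lemma \ref{action}(b) give $r+\lambda(ws)\ge\lambda(w)$ and $\lambda(w)\ge\lambda(ws)$ whenever $\ell(ws)>\ell(w)$. Thus, if a letter $i$ in a word is moved past its left neighbour $j$, then $\lambda$ increases by at most $r$ if $i<j$, and does not increase if $i>j$.

Given $J\subset\{0,\ldots,d\}$, choose $w$ whose word ends with the elements of $J$. The word of $w'=w\ub^{|J|}$ is obtained by moving this block to the front. This can also be done by moving each $i\in J$ once past each $j\notin J$. Hence
$$-\sum_{i\in J}a_i=\lambda(w')-\lambda(w)\le r\cdot\#\{(i,j)\,|\,i<j,\ i\in J,\ j\notin J\},$$
that is, $E(e_J)\ge0$. For $J=\{0,\ldots,d\}$ we have $w'=w$, so $\sum_ja_j=0$. Now apply Lemma \ref{balanced}.\hfill$\Box$\\

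\begin{kor}
The following are equivalent:

(i) $V$ is locally unitary.

(ii) $\Theta$ satisfies (\ref{hyp}).

(iii) $(n_i)_{0\le i\le d}$ is a balanced weight of length $d+1$ and amplitude $r$.

(iv) $L_\nabla$ is $\HH$-stable for some $\nabla:W\to\Z$.

If they hold, then $\nabla$ in (iv) can be taken to be (\ref{formula}).
\end{kor}

{\sc Proof:} By Lemmas \ref{exponent} and \ref{balanced}, both (ii) and (iii) are equivalent with $E\ge0$. So (i) implies them by Proposition \ref{necessary}, and they imply (iv) and the last assertion by Theorem \ref{mainthm}. Clearly (iv) implies (i).\hfill$\Box$\\

\end{document}
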